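\documentclass[twoside,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mr}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\half}{\tfrac12}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[The second negative moment of $\zeta'(\rho)$]{The second negative moment of $\zeta'(\rho)$ and small gaps between zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis (RH), we estimate $\sum|\zeta'(\rho)|^{-2}$ in terms of close pairs of zeros. We show that Gonek's conjecture for this sum forces the lower limit of the normalized gaps between zeros to be at most $0.39$. We also show that if this lower limit is $1/2$, then the sum is asymptotic to exactly half of its conjectured value. The constant in the lower bound of Milinovich and Ng therefore cannot be increased without disproving the Alternative Hypothesis.
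\end{abstract}

\maketitle

\section{Introduction}

The size of $\zeta'(\rho)$ at the nontrivial zeros $\rho$ of the Riemann zeta function is tied both to the simplicity of the zeros and to the partial sums of the M\"obius function. It is measured by the discrete moments
\begin{align*}
J_k(T)=\frac1{N(T)}\sum_{0<\gamma\le T}|\zeta'(\rho)|^{2k},
\end{align*}
where $\gamma=\Im(\rho)$ and $N(T)$ is the number of terms. S. M. Gonek \cite{Gonek} and D. Hejhal \cite{Hejhal} predicted that
\begin{align}
\label{GH}
J_k(T)\asymp(\log T)^{k(k+2)},
\end{align}
and C. P. Hughes, J. P. Keating and N. O'Connell \cite{HKO} proposed an asymptotic formula for each $k>-3/2$.

For $k\ge0$, the estimate \eqref{GH} is known under the Riemann hypothesis (RH). The upper bound is due to S. Kirila \cite{Kirila}. The lower bound is due to M. B. Milinovich and N. Ng \cite{MN1} for integers $k$ and to P. Gao \cite{Gao} in general. For $k<0$, the lower bound was obtained by W. Heap, J. Li and J. Zhao \cite{HLZ} and by P. Gao and L. Zhao \cite{GZ}, assuming also that the zeros are simple. The main open questions concern the constants, and the upper bounds for $k<0$.

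This paper treats the case $k=-1$, which governs the mean square of the partial sums of the M\"obius function (see \cite{Ng}). We set
\begin{align*}
\cS(T)=\sum_{0<\gamma\le T}\frac1{|\zeta'(\rho)|^2}.
\end{align*}
Multiple zeros, if there are any, are left out of all sums involving $1/\zeta'(\rho)$. Gonek conjectured (see \cite{MN}) that the zeros are simple and that
\begin{align}
\label{Gonekconj}
\cS(T)\sim\frac3{\pi^3}T,
\end{align}
in agreement with \cite{HKO}. Under RH and the simplicity of the zeros, M. B. Milinovich and N. Ng \cite{MN} reached one half of this value:
\begin{align}
\label{MNbound}
\cS(T)\ge\Big(\frac3{2\pi^3}+o(1)\Big)T.
\end{align}
In the other direction, H. M. Bui, A. Florea and M. B. Milinovich \cite{BFM} showed under RH that the zeros at distance $\gg1/\log T$ from all other zeros contribute $O(T^{3/2+\varepsilon})$.

Our first result bounds $\cS(T)$ by an explicit multiple of $T$ plus a sum over close pairs of zeros. For $1/3<c\le1/2$, we define
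\begin{align*}
\cP_c(T)&=\sum_{\substack{0<\gamma<\gamma'\le T\\ \gamma'-\gamma<2\pi c/\log(\gamma/2\pi)}}\frac1{|\zeta'(\rho)\zeta'(\rho')|},\\
B(c)&=\frac{64c^3}{\pi^2(9c^2-1)}\int_{1/2}^{3/2}\Big(\frac94-x^2\Big)\Big(\frac{\cos\pi cx}{1-4c^2x^2}\Big)^2dx.
\end{align*}

\begin{theorem}
\label{thmupper}
Assume RH and that all but finitely many zeros are simple. For fixed $1/3<c\le1/2$, we have
\begin{align*}
\cS(T)\le\big(B(c)+o(1)\big)\frac3{\pi^3}T+O_c\big(\cP_c(2T)\big).
\end{align*}
Moreover, $B(0.39)<1$.
\end{theorem}

Our second result accounts for the factor $2$ between \eqref{Gonekconj} and \eqref{MNbound}. List the positive ordinates with multiplicity as $\gamma_1\le\gamma_2\le\cdots$ and put
\begin{align*}
\mu_*=\liminf_{n\to\infty}\,(\gamma_{n+1}-\gamma_n)\frac{\log\gamma_n}{2\pi}.
\end{align*}
One expects that $\mu_*=0$. A. Bondarenko and W. Heap \cite{BH} recently proved under RH that $\mu_*\le1/2$, and the strict inequality is a well-known open problem. It would disprove the Alternative Hypothesis, by which we mean the assertion that the normalized gaps lie within $o(1)$ of $\{\frac12,1,\frac32,\dots\}$. We refer to \cite{CI, LR} for the background of this hypothesis.

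\begin{theorem}
\label{thmhalf}
Assume RH. If $\mu_*\ge1/2$, then
\begin{align*}
\cS(T)\sim\frac3{2\pi^3}T.
\end{align*}
\end{theorem}

The hypothesis of Theorem \ref{thmhalf} is believed to be false, and the theorem is meant to be used in its contrapositive form. The two theorems give the following at once.

\begin{corollary}
Assume RH. If $\limsup_{T\to\infty}\cS(T)/T>3/(2\pi^3)$, then $\mu_*<1/2$. If Gonek's conjecture is true, then $\cP_{0.39}(T)\gg T$, and in particular $\mu_*\le0.39$.
\end{corollary}

These results fall short of \eqref{Gonekconj}. We prove no upper bound for $\cP_c(T)$, and we do not increase the constant in \eqref{MNbound}. What we prove is that any such increase, even along a sequence of values of $T$, would establish that $\mu_*<1/2$. A proof of RH has been announced by L. Alp\"oge (see \cite[Section 1.2]{Xu}), but we keep RH as a hypothesis.

For Theorem \ref{thmupper}, we note that the mean square of $\sum e^{i\gamma u}/\zeta'(\rho)$ can be computed on a range of $u$ of length $3\log T$, and we apply a test function of the kind introduced by A. E. Ingham \cite{Ingham}.

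Theorem \ref{thmhalf} is suggested by the model of T. Tao \cite{Tao} and of J. C. Lagarias and B. Rodgers \cite{LR}, whose characteristic polynomials are studied in \cite{RV}. If $\Lambda(z)$ is a factor of $1-z^{2N}$ of degree $N$, then the complementary factor is a truncation of $1/\Lambda(z)$. We prove an analogue for $\zeta(s)$: near most zeros, in a weighted sense, the product of $\zeta(s)$ and a truncation of $1/\zeta(s)$ tends after rescaling to $1-e^{-2z}$. The quotient of shifted zeta functions and the two Dirichlet polynomials in Proposition \ref{Propperiod} are taken from \cite{BH}, and we analyze the case of equality in the argument given there. The first moment in Proposition \ref{Propfirst} is a smoothed form of the one used in \cite{MN}.

\section{Preliminaries}

From now on we assume RH and that all but finitely many zeros are simple. The latter is automatic when $\mu_*>0$. We let $T$ be large, write $s=\sigma+it$, and put
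\begin{align*}
L=\log T,\qquad H=\frac TL,\qquad y=\Big\lfloor\frac T{L^4}\Big\rfloor+\frac12,\qquad M(s)=\sum_{n\le y}\frac{\mu(n)}{n^s}.
\end{align*}
We use the weights
\begin{align*}
\omega(s)=\exp\Big(\frac{(s-\half-iT)^2}{2H^2}\Big),\qquad W(t)=\omega(\half+it)^2=e^{-(t-T)^2/H^2}.
\end{align*}
We choose $T_1\in[T/2,T/2+1]$ and $T_2\in[3T/2,3T/2+1]$, as measurable functions of $T$, at distance $\gg1/L$ from all ordinates. Let $\cZ$ be the set of zeros with $T_1<\gamma<T_2$. For $\rho\in\cZ$ we put $a_\rho=\omega(\rho)/\zeta'(\rho)$, and for fixed $1/3<c\le 1/2$ we define
\begin{align*}
S=\sum_{\rho\in\cZ}|a_\rho|^2,\qquad P=\sum_{\substack{\rho,\rho'\in\cZ\\0<|\gamma-\gamma'|<2\pi c/L}}|a_\rho a_{\rho'}|,\qquad \cG=\frac3{\pi^3}\sqrt\pi H.
\end{align*}
Thus $\cG$ is the value of $S$ predicted by \eqref{Gonekconj}.

The weights are removed by averaging over $T$. For a given zero, the function $T\mapsto 1_{\rho\in\cZ}W(\gamma)/(\sqrt\pi H)$ has integral $1+o(1)$ as $\gamma\to\infty$. All but $o(1)$ of this comes from $|T-\gamma|\le\gamma/\sqrt{\log\gamma}$, where $H\sim\gamma/\log\gamma$. Hence, for a large constant $T_0$ and any small $\varepsilon>0$,
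\begin{align}
\label{unweight}
\begin{split}
\int_{T_0}^X\frac{S\,dT}{\sqrt\pi H}&\ge(1-\varepsilon)\cS((1-\varepsilon)X)+O_\varepsilon(1),\\
\int_{T_0}^X\frac{S\,dT}{\sqrt\pi H}&\le\cS((1+\varepsilon)X)+\varepsilon\cS(2X)+O_\varepsilon(1),\\
\int_{T_0}^X\frac{P\,dT}{\sqrt\pi H}&\ll\cP_c(3X/2+1).
\end{split}
\end{align}
In the last line we used that $W(t)\asymp W(\gamma)$ when $\rho\in\cZ$ and $|t-\gamma|\le1$.

Suppose that $-1\le\sigma\le2$ and that $s$ is at distance $\gg1/L$ from all zeros. By \cite[Theorem 9.6(B)]{Ti}, we have $1/\zeta(s)\ll\exp(C\log L\log(|t|+3))$ for some constant $C$. On the other hand, $\omega(s)\ll e^{-L^2/9}$ at $t=T_1,T_2$, and $\omega$ has Gaussian decay beyond these heights. In the contour integrals below, the horizontal segments at heights $T_1,T_2$ and the parts with $t\notin[T_1,T_2]$ are therefore negligible. We also use without comment that $\sum_{n\le X}\mu^2(n)/n=6\pi^{-2}\log X+O(1)$.

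\begin{lemma}
\label{Lemdiag}
Let $F(s)=\sum_n f(n)n^{-s}$ with $\sum_n|f(n)|n^{-2}\ll1$, and let $b(n)\ll1$. Then
\begin{align*}
\frac1i\int_{2+iT_1}^{2+iT_2}F(s)\Big(\sum_{n\le y}\frac{\overline{b(n)}}{n^{1-s}}\Big)\omega(s)^2ds=\sqrt\pi H\sum_{n\le y}\frac{f(n)\overline{b(n)}}n+O(1).
\end{align*}
\end{lemma}
\begin{proof}
We extend the integral to the whole line and integrate termwise, obtaining
\begin{align*}
\sqrt\pi H\sum_{m\ge1}\sum_{n\le y}\frac{f(m)\overline{b(n)}}{\sqrt{mn}}\Big(\frac mn\Big)^{-iT}e^{-H^2\log^2(m/n)/4}.
\end{align*}
If $m\ne n$, then $H|\log(m/n)|\gg H/y\gg L^3$, and if $m>T^2$, then $\log(m/n)\ge\half\log m$. So the exponential is $O(T^{-10}m^{-2})$ off the diagonal.
\end{proof}

We next introduce the exponential sum
\begin{align*}
E(u)=\sum_{\rho\in\cZ}a_\rho e^{i\gamma u},\qquad u\in\mr.
\end{align*}

\begin{lemma}
\label{Lemsieve}
We have
\begin{align}
\label{pairs}
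\sum_{\rho,\rho'\in\cZ}\frac{|a_\rho a_{\rho'}|}{1+L^2(\gamma-\gamma')^2}\ll S+P.
\end{align}
Moreover, $\int_I|E(u)|^2du\ll L(S+P)$ for every interval $I$ of length $L$.
\end{lemma}
\begin{proof}
Let $t_j$ be the sum of $|a_\rho|$ over $j\le L\gamma<j+1$. Then $\sum_jt_j^2\le S+P$, while the left side of \eqref{pairs} is $\ll\sum_{j,l}t_jt_l/(1+(j-l)^2)\ll\sum_jt_j^2$. For the second assertion, we majorize the indicator function of $I$ by a multiple of a Gaussian of width $L$, expand the square and apply \eqref{pairs}.
\end{proof}

The explicit formula relates $E$ to the M\"obius function. For $1\le X\le\infty$, let
\begin{align*}
A_X(u)&=\frac1{2\pi i}\int_{(2)}\omega(s)e^{(s-1/2)u}\sum_{n\le X}\frac{\mu(n)}{n^s}\,ds\\
&=\frac H{\sqrt{2\pi}}\sum_{n\le X}\frac{\mu(n)}{\sqrt n}e^{iT(u-\log n)-H^2(u-\log n)^2/2}.
\end{align*}

\begin{lemma}
\label{Lemexplicit}
We have
\begin{align}
\label{explicit}
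\int_{-L}^\infty|A_\infty(u)-E(u)|^2e^{-2u/L}du\ll H.
\end{align}
Moreover, both $A_\infty(u)-A_y(u)$ for $u\le\log y$, and $A_y(u)$ for $u\ge\log y$, are
\begin{align}
\label{cutoff}
\ll T^{-1}e^{-H^2(u-\log y)^2/2}.
\end{align}
\end{lemma}
\begin{proof}
In the integral for $A_\infty$, we move the line to $\sigma=\half+\frac1{2L}$. We then move the part with $T_1\le t\le T_2$ to $\sigma=-1$, collecting the residues at $\cZ$. For $u\ge-L$ this gives
\begin{align*}
A_\infty(u)=E(u)+e^{-3u/2}K(u)+O(T^{-1}e^{u/(2L)}),\quad K(u)=\frac1{2\pi}\int_{T_1}^{T_2}\frac{\omega(-1+it)}{\zeta(-1+it)}e^{itu}dt.
\end{align*}
Since $1/\zeta(-1+it)\ll T^{-3/2}$, Plancherel's theorem shows that $\int_\mr|K|^2\ll HT^{-3}$. This proves \eqref{explicit}.

If $n$ and $e^u$ lie on opposite sides of $y$, then $(u-\log n)^2\ge(u-\log y)^2+\log^2(n/y)$. As $y$ is half an odd integer, we have $H|\log(n/y)|\gg L^3$ for all $n$, so that $\sum_ne^{-H^2\log^2(n/y)/2}\ll T^{-2}$. This proves \eqref{cutoff}.
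\end{proof}

Finally, we need two mean square estimates off the critical line.

\begin{lemma}
\label{Lemmean}
Let $s=\half+\frac xL+it$. Then
\begin{align}
\label{meanM}
\int_\mr|M(s)|^2W(t)dt&\ll HLe^{2|x|}, && |x|\le\sqrt L,\\
\label{meantail}
\int_\mr\Big|\frac1{\zeta(s)}-M(s)\Big|^2W(t)dt&\ll\big(L(S+P)+H\big)e^{-3x/2}, && 1\le x\le\sqrt L.
\end{align}
\end{lemma}
\begin{proof}
As $y\le H$, the first bound follows from the mean value theorem for Dirichlet polynomials \cite{MV}, applied on intervals of length $H$. For the second, we note that $W(t)\le|\omega(s)|^2$. By Plancherel's theorem and \eqref{cutoff}, the left side of \eqref{meantail} is at most
\begin{align*}
2\pi\int_\mr|A_\infty(u)-A_y(u)|^2e^{-2xu/L}du\ll y^{-2(x-1)/L}\Big(1+\int_{\log y}^\infty|A_\infty(u)|^2e^{-2u/L}du\Big).
\end{align*}
The last integral is $\ll L(S+P)+H$ by \eqref{explicit} and Lemma \ref{Lemsieve}. Since $\log y\ge3L/4$, the bound follows.
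\end{proof}

\section{Proof of Theorem \ref{thmupper}}

\subsection{The test function}

We put $\alpha_\rho=a_\rho T^{-i\gamma/2}$. For $\eta\in L^1(\mr)$, we write $\widetilde\eta(r)=\int_\mr\eta(x)e^{irx}dx$ and define
\begin{align}
\label{nu}
\nu(\eta)=\frac1L\int_\mr\eta\Big(\frac uL+\frac12\Big)|E(u)|^2du=\sum_{\rho,\rho'\in\cZ}\alpha_\rho\overline{\alpha_{\rho'}}\,\widetilde\eta\big(L(\gamma-\gamma')\big).
\end{align}
The next two propositions together determine $\nu$ on $(-3/2,3/2)$.

\begin{proposition}
\label{Propeval}
If $\eta$ is a fixed smooth function with compact support in $(-1/2,3/2)$, then
\begin{align*}
\nu(\eta)=\cG\int_{1/2}^{3/2}\eta(x)dx+o(H).
\end{align*}
\end{proposition}

\begin{proposition}
\label{Propsym}
If $\eta$ is a fixed smooth function with compact support and $\eta^-(x)=\eta(-x)$, then
\begin{align*}
\nu(\eta^-)=\nu(\eta)+O_\eta\big((S+P)/L\big).
\end{align*}
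\end{proposition}

We first deduce the theorem from them. Let
\begin{align*}
\psi(x)=\frac{\cos\pi cx}{1-4c^2x^2}=\frac\pi{2c}\int_{-c/2}^{c/2}\cos\Big(\frac{\pi r}c\Big)e^{2\pi ixr}dr,\qquad\varphi(x)=\Big(\frac94-x^2\Big)\psi(x)^2.
\end{align*}
Then $\varphi$ is integrable and $\widetilde\varphi(r)=0$ for $|r|\ge2\pi c$. Plancherel's theorem gives $\int\psi^2=\pi^2/(8c)$ and $\int x^2\psi^2=\pi^2/(32c^3)$. We conclude from \eqref{nu} that
\begin{align}
\label{nuphi}
\nu(\varphi)=S\int_\mr\varphi+O(P),\qquad\int_\mr\varphi=\frac{\pi^2(9c^2-1)}{32c^3}>0.
\end{align}

The function $\varphi_+=\max(\varphi,0)$ is even, continuous and supported on $[-3/2,3/2]$. Given $\varepsilon>0$, we may therefore choose a real $\eta$ as in Proposition \ref{Propeval} with $|\varphi_+-\eta-\eta^-|\le\varepsilon$ everywhere. Note that $\eta^-$ vanishes on $[1/2,3/2]$. The two propositions and Lemma \ref{Lemsieve} show that, for large $T$,
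\begin{align*}
\nu(\varphi)\le\nu(\varphi_+)\le2\cG\int_{1/2}^{3/2}\varphi+O\big(\varepsilon(S+P+H)\big).
\end{align*}
We compare this with \eqref{nuphi} and absorb the term $O(\varepsilon S)$ to find that
\begin{align*}
S\le\big(B(c)+O_c(\varepsilon)\big)\cG+O_c(P).
\end{align*}
The inequality of the theorem now follows from \eqref{unweight}.

It remains to estimate $B(c)$ for $c=0.39$. For $|x|\le3/2$, the product formula for the cosine gives
\begin{align*}
\psi(x)^2=\prod_{j\ge1}\Big(1-\frac{4c^2x^2}{(2j+1)^2}\Big)^2\le e^{-(\pi^2-8)c^2x^2}\le e^{-0.28x^2}\le1-0.28x^2+0.0392x^4.
\end{align*}
It follows that
\begin{align*}
2\int_{1/2}^{3/2}\varphi\le\frac73-0.28\cdot\frac{37}{20}+0.0392\cdot\frac{1079}{560}<1.9.
\end{align*}
By \eqref{nuphi} we have $\int_\mr\varphi>1.91$, so that $B(0.39)<1$.

\subsection{Proof of Proposition \ref{Propeval}}

For large $T$, the integrand in \eqref{nu} is supported in $[-L,\log y]$. By Lemma \ref{Lemexplicit}, the integral of $|E-A_y|^2$ over this interval is $O(H)$. When $|A_y|^2$ is expanded and integrated, the terms with $m\ne n$ carry a factor $e^{-H^2\log^2(m/n)/4}$ and are negligible. Thus $\int_\mr|A_y|^2\ll HL$, and
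\begin{align*}
\frac1L\int_\mr\eta\Big(\frac uL+\frac12\Big)|A_y(u)|^2du&=\frac{\sqrt\pi H}{2\pi L}\sum_{n\le y}\frac{\mu^2(n)}n\eta\Big(\frac{\log n}L+\frac12\Big)+O(1)\\
&=\cG\int_{1/2}^{3/2}\eta(x)dx+o(H).
\end{align*}
By the Cauchy--Schwarz inequality, replacing $A_y$ by $E$ changes the left side by $O(H/\sqrt L)$. This proves the proposition.

\subsection{Proof of Proposition \ref{Propsym}}

Differentiating the functional equation $\zeta(s)=\chi(s)\zeta(1-s)$ at a zero gives $\zeta'(\rho)=-\chi(\rho)\overline{\zeta'(\rho)}$, so that $\overline{a_\rho}=-\chi(\rho)a_\rho$. For $T_1\le t\le T_2$, we have $|\chi(\half+it)|=1$ and $\frac{\chi'}\chi(\half+it)=-L+O(1)$. Hence $\chi(\rho)\overline{\chi(\rho')}=T^{-i(\gamma-\gamma')}+O(|\gamma-\gamma'|)$ for $\rho,\rho'\in\cZ$, which yields
\begin{align*}
\overline{\alpha_\rho}\alpha_{\rho'}=\alpha_\rho\overline{\alpha_{\rho'}}+O\big(|a_\rho a_{\rho'}||\gamma-\gamma'|\big).
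\end{align*}
Interchanging $\rho$ and $\rho'$ in the expression \eqref{nu} for $\nu(\eta^-)$, we obtain
\begin{align*}
\nu(\eta^-)-\nu(\eta)\ll\sum_{\rho,\rho'\in\cZ}|a_\rho a_{\rho'}||\gamma-\gamma'|\,\big|\widetilde\eta(L(\gamma-\gamma'))\big|.
\end{align*}
Since $r\widetilde\eta(r)\ll_\eta(1+r^2)^{-1}$, the proposition follows from \eqref{pairs}.

\section{Proof of Theorem \ref{thmhalf}}

\subsection{The local limit}

We now assume that $\mu_*\ge1/2$. There is then a number $h=h(T)$ with
\begin{align*}
3\le hL\le\pi,\qquad hL\to\pi,
\end{align*}
such that the ordinates in $[T/8,8T]$ are at least $h$ apart. We take $c=2/5$ in the definition of $P$, so that $P=0$. By \eqref{unweight}, it suffices to show that $S\sim\cG/2$.

We put $G(s)=\zeta(s)M(s)$ and rescale about each $\rho\in\cZ$ by setting
\begin{align*}
\zeta_\rho(z)=\frac{L\,\zeta(\rho+z/L)}{\zeta'(\rho)},\qquad m_\rho(z)=\frac{\zeta'(\rho)M(\rho+z/L)}L,\qquad g_\rho(z)=G\Big(\rho+\frac zL\Big).
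\end{align*}
Thus $g_\rho=\zeta_\rho m_\rho$, $g_\rho(0)=0$ and $g_\rho'(0)=m_\rho(0)$. We write $z=x+iv$. The proof rests on three propositions.

\begin{proposition}
\label{Propfirst}
We have
\begin{align*}
\sum_{\rho\in\cZ}W(\gamma)\frac{\overline{M(\rho)}}{\zeta'(\rho)}\sim\cG L.
\end{align*}
\end{proposition}

\begin{proposition}
\label{Propperiod}
There is a function $\Delta(s)$ on the segment $\sigma=\half$, $T_1-1\le t\le T_2+1$, such that
\begin{align}
\label{period}
G(s+ih)-G(s)=\half\big(\zeta(s+ih)+\zeta(s)\big)\Delta(s)
\end{align}
and
\begin{align*}
\int_{T_1-1}^{T_2+1}|\Delta(\half+it)|^2W(t)dt=o(HL).
\end{align*}
\end{proposition}

\begin{proposition}
\label{Propgrowth}
For each $\rho\in\cZ$ there is a real number $b_\rho$ such that
\begin{align*}
\zeta_\rho(x+iv)\ll\exp\Big(-b_\rho v-\frac x2+\frac{11}{10}|x|\Big),\qquad|x|\le\sqrt L,\quad|v|\le5,
\end{align*}
with an absolute implied constant.
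\end{proposition}

We deduce the theorem from these. Give each $\rho\in\cZ$ the probability $|a_\rho|^2/S$, and let $\E$ denote the expectation. The spacing of the ordinates implies that, for any $F\ge0$,
\begin{align}
\label{sampling}
\sum_{\rho\in\cZ}W(\gamma)\int_{-5}^5F\Big(\gamma+\frac vL\Big)dv\ll L\int_{T_1-1}^{T_2+1}F(t)W(t)dt.
\end{align}
Together with \eqref{meanM}, this gives
\begin{align}
\label{Em}
\E\int_{-5}^5|m_\rho(x+iv)|^2dv\ll\frac HSe^{2|x|},\qquad|x|\le\sqrt L.
\end{align}
As $|m_\rho|^2$ is subharmonic, we obtain $\E|m_\rho(0)|^2\ll H/S$. Proposition \ref{Propfirst} states that
\begin{align}
\label{SEm}
S\cdot\E\,\overline{m_\rho(0)}\sim\cG.
\end{align}
The Cauchy--Schwarz inequality now shows that $S\gg H$, so that $\E|m_\rho(0)|^2\ll1$. In view of \eqref{SEm}, the theorem follows once we show that $m_\rho(0)\to2$ in probability.

Put $\delta_\rho(v)=\zeta'(\rho)\Delta(\rho+iv/L)/L$. From \eqref{sampling}, \eqref{meantail}, Proposition \ref{Propperiod} and the bound $S\gg H$, we get
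\begin{align}
\label{Etail}
\E\int_{-5}^5\Big|\frac1{\zeta_\rho(x+iv)}-m_\rho(x+iv)\Big|^2dv&\ll e^{-3x/2},\qquad1\le x\le\sqrt L,\\
\label{Edelta}
\E\int_{-5}^5|\delta_\rho(v)|^2dv&=o(1).
\end{align}
By Proposition \ref{Propgrowth}, we have $\int_{-5}^5|\zeta_\rho(1+iv)|^{-2}dv\gg e^{2|b_\rho|}$. So \eqref{Em} and \eqref{Etail} with $x=1$ give $\E\, e^{2|b_\rho|}\ll1$. It follows that the quantity
\begin{align*}
X_\rho=e^{2|b_\rho|}+\int_{-\sqrt L}^{\sqrt L}\int_{-5}^5e^{-3|x|}|m_\rho|^2\,dv\,dx+\int_1^{\sqrt L}\int_{-5}^5e^{6x/5}\Big|\frac1{\zeta_\rho}-m_\rho\Big|^2dv\,dx
\end{align*}
satisfies $\E X_\rho\ll1$.

Suppose that, for some $\varepsilon>0$ and along a sequence $T\to\infty$, the event $|m_\rho(0)-2|>\varepsilon$ has probability greater than $\varepsilon$. By \eqref{Edelta} and Markov's inequality, we can select one zero $\rho$ for each large $T$ in this sequence so that
\begin{align}
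\label{select}
|g_\rho'(0)-2|>\varepsilon,\qquad X_\rho\ll_\varepsilon1,\qquad\int_{-5}^5|\delta_\rho(v)|^2dv\to0.
\end{align}
For these zeros $b_\rho$ is bounded. Hence $|\zeta_\rho|^2\ll_\varepsilon e^{16|x|/5}$ in the range of Proposition \ref{Propgrowth}, and $|\zeta_\rho|^2\ll_\varepsilon e^{6x/5}$ when $x\ge0$. Since $g_\rho-1=\zeta_\rho(m_\rho-1/\zeta_\rho)$, we deduce that
\begin{align}
\label{gbounds}
\int_{-\sqrt L}^{\sqrt L}\int_{-5}^5e^{-7|x|}|g_\rho|^2\,dv\,dx\ll_\varepsilon1,\qquad\int_1^{\sqrt L}\int_{-5}^5|g_\rho-1|^2\,dv\,dx\ll_\varepsilon1.
\end{align}

By the first bound and Montel's theorem, a subsequence of the $g_\rho$ converges locally uniformly on the strip $|v|<5$ to a holomorphic function $g$. By \eqref{period}, we have for $|v|\le1$,
\begin{align*}
g_\rho(iv+ihL)-g_\rho(iv)=\half\big(\zeta_\rho(iv+ihL)+\zeta_\rho(iv)\big)\delta_\rho(v),
\end{align*}
and the right side tends to $0$ in $L^2[-1,1]$. Thus $g(z+i\pi)=g(z)$ on a segment. It follows that $g$ extends to an entire function of period $i\pi$, and we may write
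\begin{align*}
g(z)=\sum_{j\in\mathbb Z}c_je^{-2jz},\qquad\int_0^\pi|g(x+iv)|^2dv=\pi\sum_{j\in\mathbb Z}|c_j|^2e^{-4jx}.
\end{align*}
By Fatou's lemma, $g$ satisfies \eqref{gbounds} with $\infty$ in place of $\sqrt L$. The first bound forces $c_j=0$ for $j\ge2$. The second forces $c_0=1$ and $c_j=0$ for $j<0$. As $g(0)=0$, we arrive at
\begin{align*}
g(z)=1-e^{-2z}.
\end{align*}
Then $g'(0)=2$, contrary to \eqref{select}. Theorem \ref{thmhalf} is thus reduced to the three propositions.

\subsection{Proof of Proposition \ref{Propfirst}}

Since $\overline{M(\rho)}=M(1-\rho)$, the sum equals the integral of $M(1-s)\omega(s)^2/(2\pi i\zeta(s))$ around the rectangle $-1\le\sigma\le2$, $T_1\le t\le T_2$. On the left edge we have $M(1-s)\ll1$ and $1/\zeta(s)\ll T^{-3/2}$, so this edge contributes $O(1)$. By Lemma \ref{Lemdiag}, the right edge contributes
\begin{align*}
\frac{\sqrt\pi H}{2\pi}\sum_{n\le y}\frac{\mu^2(n)}n+O(1)\sim\cG L.
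\end{align*}

\subsection{Proof of Proposition \ref{Propperiod}}

Following \cite{BH}, we consider
\begin{align*}
f(s)=\frac{\zeta(s+ih)}{\zeta(s)},\qquad\Theta(s)=\frac{f(s)-1}{f(s)+1}.
\end{align*}
Let $\sigma=\half+a$ with $0<a\le3/2$, and let $T/4\le t\le2T$. The Hadamard product and Stirling's formula give
\begin{align*}
\Re\frac{\zeta'}\zeta(s)=\sum_\gamma\frac a{a^2+(t-\gamma)^2}-\frac L2+O(1).
\end{align*}
Integrating from $s$ to $s+ih$, we see that one value of $\arg f(s)$ is
\begin{align*}
\sum_\gamma\int_{\gamma-h}^\gamma\frac{a\,dr}{a^2+(t-r)^2}-\frac{hL}2+O(h).
\end{align*}
The intervals $(\gamma-h,\gamma)$ with $\gamma\in[T/8,8T]$ are disjoint, so their total contribution lies in $[0,\pi]$. The remaining zeros contribute $O(1/T)$. Therefore $|\arg f(s)|\le\pi/2+o(1)$ uniformly, which implies that
\begin{align}
\label{Theta}
|\Theta(s)|\le1+o(1).
\end{align}
As $\Theta$ is meromorphic, it is holomorphic and satisfies \eqref{Theta} on the closed rectangle $\half\le\sigma\le2$, $T/4\le t\le2T$.

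We now put $r(n)=\mu(n)(1+n^{-ih})$, $q(n)=\mu(n)(1-n^{-ih})$ and
\begin{align*}
R(s)=\sum_{n\le y}\frac{r(n)}{n^s},\qquad Q(s)=\sum_{n\le y}\frac{q(n)}{n^s},\qquad\Delta=\Theta R-Q.
\end{align*}
Since $R(s)=M(s)+M(s+ih)$ and $Q(s)=M(s)-M(s+ih)$, multiplying out gives \eqref{period}.

The Dirichlet coefficients $d(n)$ of $f-1$ satisfy $\sum_n|d(n)|n^{-2}\ll h$. Hence $\Theta$ has an absolutely convergent Dirichlet series on $\sigma=2$, and Lemma \ref{Lemdiag} applies to $\Theta R$. The identity
\begin{align*}
\Theta(s)\Big(\frac1{\zeta(s)}+\frac1{\zeta(s+ih)}\Big)=\frac1{\zeta(s)}-\frac1{\zeta(s+ih)}
\end{align*}
shows that the $n$-th coefficient of $\Theta R$ is $q(n)$ for every $n\le y$. Write
\begin{align*}
\langle U,V\rangle=\int_{T_1}^{T_2}U(\half+it)\overline{V(\half+it)}W(t)dt.
\end{align*}
Moving the contour to $\sigma=2$ and applying Lemma \ref{Lemdiag}, we find that both $\langle\Theta R,Q\rangle$ and $\langle Q,Q\rangle$ equal $\sqrt\pi H\sum_{n\le y}|q(n)|^2/n+O(1)$. Likewise, $\langle R,R\rangle=\sqrt\pi H\sum_{n\le y}|r(n)|^2/n+O(1)$. We combine these with \eqref{Theta} to get
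\begin{align*}
\langle\Delta,\Delta\rangle\le\sqrt\pi H\sum_{n\le y}\frac{|r(n)|^2-|q(n)|^2}n+o(HL).
\end{align*}
By partial summation, and because $h\log y\to\pi$, the last sum is
\begin{align*}
4\sum_{n\le y}\frac{\mu^2(n)\cos(h\log n)}n=\frac{24}{\pi^2}\cdot\frac{\sin(h\log y)}h+O(1)=o(L).
\end{align*}
On the two unit intervals adjoining $[T_1,T_2]$, we have $\Delta\ll T$ and $W$ is negligible. This proves the proposition.

\subsection{Proof of Proposition \ref{Propgrowth}}

Let $\xi(s)=s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. Hadamard's theorem gives
\begin{align*}
\frac{L\,\xi(\rho+z/L)}{\xi'(\rho)}=ze^{ib_\rho z}\prod_u\Big(1-\frac z{iu}\Big)e^{z/(iu)},
\end{align*}
where $u$ runs over the numbers $L(\gamma'-\gamma)$ with $\rho'\ne\rho$. The constant $b_\rho$ is real, since $\xi$ is real on the critical line. The logarithmic derivative of $\xi/\zeta$ is $L/2+O(1)$ near $\rho$. So $|\zeta_\rho(z)|$ is $\ll e^{-x/2}$ times the modulus of the expression above.

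Using $\log(1+w)\le w$, we see that the logarithm of the modulus of the factor indexed by $u$ is
\begin{align*}
\frac12\log\Big(1+\frac{x^2}{u^2}\Big)&+\frac12\log\Big(1+\frac{v^2-2uv}{u^2+x^2}\Big)+\frac vu\\
&\le\frac12\log\Big(1+\frac{x^2}{u^2}\Big)+\frac{v^2}{2u^2}+\frac{|v|x^2}{|u|(u^2+x^2)}.
\end{align*}
The right side is $\ll(1+x^2)/u^2$, so the zeros with $\gamma'\notin[T/8,8T]$ contribute $O(1)$ in total. It also decreases as $|u|$ increases, and the $j$-th remaining zero on either side of $\rho$ has $|u|\ge3j$. These zeros therefore contribute at most
\begin{align*}
\sum_{j\ge1}\log\Big(1+\frac{x^2}{9j^2}\Big)+O\big(\log(2+|x|)\big)\le\frac{\pi|x|}3+O\big(\log(2+|x|)\big),
\end{align*}
by the product formula for the hyperbolic sine. Since $\pi/3<11/10$, this proves Proposition \ref{Propgrowth}, and the proof of Theorem \ref{thmhalf} is complete.

\end{document}
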